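\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ED}{ED}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Real}{\mathbb R}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\Find}{\textnormal{\textsc{Find}}}
\newcommand{\Locate}{\textnormal{\textsc{Locate}}}
\newcommand{\Fail}{\textnormal{\textsc{Fail}}}

\title{Edit Distance for Preprocessed Strings, One Shift per Block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bringmann, Cassis, Fischer and Nakos (ICALP~'22) proved that, after almost-linear preprocessing, $(k,k\cdot n^{o(1)})$-gap edit distance can be decided in time $(n/k+k)\cdot n^{o(1)}$ if one string is preprocessed, and in time $k\cdot n^{o(1)}$ if both are. We give a short, self-contained proof of both theorems, with better bounds:
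\begin{itemize}
\item With \emph{one} string preprocessed in time $\Ot(n)$, the query time is $\Ot(n/k)$.
\item With \emph{both} strings separately preprocessed in time $\Ot(n)$, it is $\min(k,n/k)\cdot n^{o(1)}$.
\end{itemize}
The first bound answers their question of whether the additive term $k$ is necessary.

Our recursion returns a single shift for each block, found by a near-neighbor query in $\ell_\infty$. It never estimates a distance between blocks of the two strings, and it does not use the Andoni--Onak embedding. The second result follows from the first algorithm by memoization.
\end{abstract}

\section{Introduction}
The \emph{edit distance} $\ED(X,Y)$ is the length of a shortest sequence of single-letter insertions, deletions and substitutions that turns $X$ into $Y$. Computing it exactly for strings of length $n$ takes essentially quadratic time under the Strong Exponential Time Hypothesis~\cite{BI15}, whereas good approximations are possible in close to linear time~\cite{AO12,AKO10,AN20,OpenAI26}. Below linear time one studies the \emph{$(k,K)$-gap problem}: accept if $\ED(X,Y)\le k$, and reject if $\ED(X,Y)\ge K$.

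Goldenberg, Rubinstein and Saha~\cite{GRS20} asked how much it helps to preprocess one or both strings, each without knowledge of the other. For subpolynomial gap $K/k$ and almost-linear preprocessing, Bringmann, Cassis, Fischer and Nakos~\cite{BCFN22b} achieved query time $O^*(n/k+k)$ in the one-sided model and $O^*(k)$ in the two-sided model;\footnote{The notation $\Ot$ suppresses factors $(\log n)^{O(1)}$, and $O^*$ suppresses factors $n^{o(1)}$.} see Table~\ref{tab}. Theirs is the only proof of these bounds that we know. Its fast preprocessing rests on a substantial black box, the Andoni--Onak embedding of substrings into $\ell_1$~\cite{AO12}, which in turn builds on work of Ostrovsky and Rabani~\cite{OR07}.

\begin{table}[t]
\centering
\caption{Selected randomized algorithms for $(k,gk)$-gap edit distance.}\label{tab}
\medskip
\small
\begin{tabular}{llll}
\toprule
Source & Gap $g$ & Preprocessing & Query time\\
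\midrule
Bringmann, Cassis, Fischer, Nakos~\cite{BCFN22a} & $O^*(1)$ & none & $O^*(n/k+k^4)$\\
Bringmann, Cassis, Fischer, Kociumaka~\cite{BCFK24} & $O^*(1)$ & none & $O^*(n/k+k^2)$\\[1ex]
Brakensiek, Charikar, Rubinstein~\cite{BCR20} & $O(k)$ & one-sided, $\Ot(n)$ & $\Ot(n/k+k)$\\
Bringmann, Cassis, Fischer, Nakos~\cite{BCFN22b} & $O^*(1)$ & one-sided, $O^*(n)$ & $O^*(n/k+k)$\\
\emph{Theorem~\ref{thm:one}} & $O^*(1)$ & one-sided, $\Ot(n)$ & $\Ot(n/k)$\\[1ex]
Goldenberg, Rubinstein, Saha~\cite{GRS20} & exact & two-sided, $\Ot(n)$ & $\Ot(k^2)$\\
Bringmann, Cassis, Fischer, Nakos~\cite{BCFN22b} & $O^*(1)$ & two-sided, $O^*(n)$ & $O^*(k)$\\
\emph{Theorem~\ref{thm:two}} & $O^*(1)$ & two-sided, $\Ot(n)$ & $O^*(\min(k,n/k))$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph*{Our Results}
We reprove both main theorems of~\cite{BCFN22b} in a stronger form. Throughout, $X$ and $Y$ have length $n$, and $1\le k\le n$.

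\begin{theorem}[One-Sided Preprocessing]\label{thm:one}
For some $K=k\cdot2^{O(\sqrt{\log n\log\log n})}$, there is an algorithm for the $(k,K)$-gap problem that spends time $\Ot(n)$ on $Y$ alone and then, given access to $X$, answers in time $\Ot(n/k)$. It is correct with high probability.
\end{theorem}

This removes the additive term $k$, which settles the second open problem of~\cite{BCFN22b}. By the $\Omega(n/K)$ lower bound recalled there, the query time is optimal up to a factor $n^{o(1)}$.

\begin{theorem}[Two-Sided Preprocessing]\label{thm:two}
If $X$ and $Y$ are each preprocessed separately in time $\Ot(n)$, then the same problem can be solved with high probability in time
\[
\min\bigl(k\cdot 2^{O(\sqrt{\log n\log\log n})},\ \Ot(n/k)\bigr).
\]
\end{theorem}

All subpolynomial factors are within the bound $2^{\Ot(\sqrt{\log n})}$ of~\cite{BCFN22b}.

\paragraph*{Our Techniques}
The algorithm of~\cite{BCFN22b} computes, for each block of $X$ that it visits, a table of approximate distances to shifted blocks of $Y$. It discretizes the shifts, and it combines tables by a range-minimum routine and a recovery algorithm for precision sampling. It cuts the recursion short with subsampled matching tests and the Andoni--Onak embedding.

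We replace each table by one shift, and none of these components is needed any more. The preprocessing builds a sparse graph on the shifts of each block. The analysis consists of two short inductions. First, shifts that are close in the graph give substrings that are close in edit distance. Second, the shift we return is within distance $1$ of the shift used by an optimal alignment. We never have to prove that \emph{all} similar substrings are close in the graph, which is why we can do without an embedding of edit distance. Every lemma is proved below. The only algorithms taken for granted are sorting, dictionaries, Dijkstra's algorithm and Karp--Rabin fingerprints.

\paragraph*{Further Related Work}
Our ingredients have well-known sources, and our contribution is the way they are combined. The tree of random tolerances, and the rule of ignoring blocks no longer than their tolerance, are due to Andoni, Krauthgamer and Onak~\cite{AKO10}; we follow the notation of~\cite{BCFN22b}. Turning a sum into a maximum by random scaling appears in~\cite{AIK09,AKO11,Andoni17}, and our discrete distribution of scales is also used in~\cite{OpenAI26}. Farhadi, Hajiaghayi, Rubinstein and Seddighin~\cite{FHRS20} recursively represent a block by one similar substring of the other string, which their streaming algorithm finds by exhaustive search. Indyk~\cite{Indyk04} used product metrics for near-neighbor search under edit distance. Passing through a sparse graph and Bourgain's embedding on every level is an idea of Andoni and Onak~\cite{AO12}; see also~\cite{AN20}. Fingerprints of shifted blocks are used in~\cite{BCR20,BCFN22b}.

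Lemma~\ref{lem:embed} is the classical embedding of Bourgain~\cite{Bourgain85}, in Matou\v sek's version for $\ell_\infty$~\cite{Matousek96}. Lemma~\ref{lem:find} is a crude variant of Indyk's near-neighbor structure for $\ell_\infty$~\cite{Indyk01}, with random thresholds in the style of~\cite{LS93,Bartal96}. Krauthgamer, Petruschka and Petruschka~\cite{KPP26} recently gave fast covers, spanners and padded decompositions for $\ell_\infty$ of much better quality than we require.

\paragraph*{Future Directions}
Our argument loses a polylogarithmic factor on each level of the recursion. It therefore does not address the first open problem of~\cite{BCFN22b}, which asks for a constant gap.

\section{Preliminaries}
Letters are integers of polynomial magnitude, and positions start at $0$. We put $Y[i]=0$ if $i$ is out of range. Logarithms are binary, and $\|\cdot\|$ is the $\ell_\infty$ norm. Edit distance is a metric, it satisfies $\ED(UU',VV')\le\ED(U,V)+\ED(U',V')$, and it is at most $m$ for two strings of length $m$.

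\emph{With high probability} means with probability at least $1-n^{-c}$, for any desired constant $c$. As in~\cite{BCFN22b}, the strings do not depend on the random choices, the preprocessing knows $k$, and separate preprocessings may share randomness. We only need to share the seed of a fingerprint function. (If $k$ is not known in advance, preprocess for every power of two.)

We assume that $n$ exceeds a large constant, and set
\[
h=\bigl\lceil\sqrt{\log n/\log\log n}\,\bigr\rceil,\qquad B=\lceil n^{1/h}\rceil .
\]
Then $n\le B^h\le n(1+n^{-1/h})^h=O(n)$. Appending a common suffix does not change the edit distance, so we implicitly pad both strings with zeros and assume $n=B^h$. For a sufficiently large constant $C$, let
\[
\lambda=\lceil C\log n\rceil,\qquad R=20\lambda^2,\qquad \alpha=2\lambda^2R,\qquad
t=20hB\lambda^hk,\qquad K=4\alpha^ht+1 .
\]
Both $B$ and $K/k$ are $2^{O(\sqrt{\log n\log\log n})}$. If $t\ge n$, then $K>n$ and we can always accept. So we assume $t<n$. The set of \emph{shifts} is $S=\{-k,\dots,k\}$.

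\section{Overview}
\subsection{A Tree of Tolerances}
Consider the complete $B$-ary tree of height $h$ with leaves $0,\dots,n-1$. Let $I_v$ be the interval of leaves below a node $v$. For a string $U$ of length $n$, let $U_v$ be its restriction to $I_v$. For $s\in S$, let $Y_{v,s}=(Y[i+s])_{i\in I_v}$. Note that $\ED(Y_{v,s},Y_{v,s+1})\le2$.

\begin{definition}[Precision Tree]\label{def:tree}
The root has \emph{tolerance} $t_{\rt}=t$. A child $w$ of $v$ has tolerance $t_w=u_wt_v$, where the $u_w$ are independent and uniform in $\{\frac1B,\frac2B,\dots,\frac BB\}$. A node $v$ is \emph{active} if $t_v<|I_v|$.
\end{definition}

The root is active. Since $u_w\ge1/B$, the parent of an active node is active as well. We can ignore an inactive node $v$, as any two strings of length $|I_v|$ are within distance $t_v$. The following lemma, proved in Appendix~\ref{app}, says that small tolerances are rare, and that it suffices to control each child separately.

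\begin{lemma}[Tolerances]\label{lem:tol}
\leavevmode
\begin{enumerate}
\item[(i)] For every node $v$ and every $z\ge0$, we have $\Pr(t_v<z)\le z/(20hBk)$.
\item[(ii)] Fix strings $U,V$ of length $n$. With high probability, every internal node $v$ satisfies
\[
\frac{\ED(U_v,V_v)}{t_v}\le\lambda\cdot\max_{w\text{ child of }v}\frac{\ED(U_w,V_w)}{t_w}.
\]
\end{enumerate}
\end{lemma}

\subsection{How to Get By with One Shift?}
For each active node $v$, we look for one shift $r_v$ such that $\ED(X_v,Y_{v,r_v})$ is not much larger than $t_v$. Many shifts may qualify, so the children of $v$ may return shifts $r_w$ that are far apart as integers. We must reconcile them: we need one shift $r_v$ such that $Y_{w,r_v}$ resembles $Y_{w,r_w}$ for every active child $w$. This is a question about $Y$ alone, so we can prepare for it.

\paragraph*{First Ingredient: From Graphs to Points}
We record resemblance at $w$ in a sparse graph on $S$. The next lemma, also proved in Appendix~\ref{app}, turns this graph into short vectors $f_w(s)$.

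\begin{lemma}[Graph Embedding~\cite{Bourgain85,Matousek96}]\label{lem:embed}
Let $d$ be the shortest-path metric of a connected graph on $S$ with $\Ot(k)$ edges of positive length. In time $\Ot(k)$ we can compute a map $f:S\to\Real^{O(\lambda^2)}$ such that, with high probability, all $s,s'\in S$ satisfy
\[
d(s,s')/\lambda\le\|f(s)-f(s')\|\le d(s,s').
\]
The upper bound always holds.
\end{lemma}

\paragraph*{Second Ingredient: From Points to Graphs}
Reconciling the children now means finding a shift $s$ for which the concatenated vector $(f_w(s))_w$ is near $(f_w(r_w))_w$. An approximate search may miss the shift we would like to get. The next lemma provides a sparse graph that lists such confusions in advance. We use it to define resemblance at $v$, and the construction continues one level up.

\begin{lemma}[Near-Neighbor Queries]\label{lem:find}
Let $p_s\in\Real^D$ for $s\in S$, where $1\le D\le n$. In time $\Ot(kD)$ we can randomly construct a graph $H$ on $S$ with $\Ot(k)$ edges and a procedure $\Find:\Real^D\to S\cup\{\Fail\}$. Once constructed, the procedure is deterministic and runs in time $\Ot(D)$. Moreover:
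\begin{enumerate}
\item[(i)] Every edge $\{s,s'\}$ of $H$ has $\|p_s-p_{s'}\|\le R$. If $\Find(x)=r\in S$, then $\|x-p_r\|\le R$.
\item[(ii)] Fix $x$ and $s$ with $\|x-p_s\|\le2$. With high probability, $\Find(x)$ is $s$ or a neighbor of $s$ in $H$.
\end{enumerate}
\end{lemma}

\section{Our Algorithm in Detail}
We first prove Lemma~\ref{lem:find}. We then state and analyze the algorithm, and finally derive the two theorems.

\subsection{Near-Neighbor Queries}
\begin{proof}[Proof of Lemma~\ref{lem:find}]
Let $\varepsilon=1/(10\lambda)$ and $\rho=R/2=\lambda/\varepsilon$. We build $\lambda$ independent search trees, each by applying the following recursive step to $P=S$.

\emph{Construction.}
Given a nonempty set $P\subseteq S$, let $\mu$ be a coordinate-wise median of the points $(p_s)_{s\in P}$. For each coordinate $i$ and sign $\sigma\in\{-1,1\}$, in a fixed order, form the halfspace
\[
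\{y\in\Real^D:\ \sigma(y_i-\mu_i)>\max(\rho-g,0)\}.
\]
Here $g$ is drawn afresh for each halfspace from the geometric distribution $\Pr(g\ge a)=(1-\varepsilon)^a$, $a=0,1,2,\dots$ Assign each $s\in P$ to the first halfspace containing $p_s$, if there is one, and recurse on every nonempty group. The region outside all $2D$ halfspaces is the \emph{core}. If some members of $P$ have their points in the core, choose one as the \emph{leader} and join it in $H$ to the others.

By the choice of $\mu$, each group contains at most half of $P$. So a tree has at most $1+\log|S|\le\lambda$ levels. A step takes time $\Ot(|P|D)$ and the sets on one level are disjoint, so the total time is $\Ot(kD)$. Each tree contributes fewer than $|S|$ edges.

\emph{Queries.}
Given $x$, let $Q=\{y:\|y-x\|\le2\}$. Walk down each tree as follows. If no halfspace of the current step meets $Q$, then $Q$ lies in the core, and we return its leader. If the first halfspace meeting $Q$ contains $Q$, we descend to its group. Otherwise we say that $Q$ is \emph{cut}. If $Q$ is cut, or the required leader or group does not exist, we try the next tree. After the last tree we return \Fail. This takes time $\Ot(D)$.

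\emph{Correctness.}
Every core has diameter at most $2\rho=R$, which proves (i). For (ii), note that $p_s\in Q$, so $s$ stays in the current set $P$ as long as $Q$ is not cut. Hence a walk without a cut returns the leader of a core to which $s$ belongs, that is, $s$ or a neighbor of $s$. It remains to show that some walk has no cut.

Consider one step of a walk, conditioned on the earlier steps. Except with probability $2D(1-\varepsilon)^\rho\le2De^{-\lambda}\le\varepsilon$, all its values $g$ are at most $\rho$. Up to this error, we may analyze the thresholds $\rho-g$ in place of $\max(\rho-g,0)$. For each halfspace there is then an integer $a\ge0$ such that it meets $Q$ exactly if $g\ge a$. As $Q$ has side length $4$, it contains $Q$ if $g\ge a+4$. Conditioned on being the first halfspace to meet $Q$, it thus contains $Q$ with probability at least
\[
\Pr(g\ge a+4\mid g\ge a)=(1-\varepsilon)^4\ge1-4\varepsilon .
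\]
So a step cuts $Q$ with probability at most $5\varepsilon$, and a walk has a cut with probability at most $5\varepsilon\lambda=1/2$. All $\lambda$ walks have a cut with probability at most $2^{-\lambda}$.
\end{proof}

\subsection{The Complete Algorithm}
A \emph{trial} preprocesses $Y$ by Algorithm~\ref{alg:pre} and, given $X$, computes $r=\Locate(\rt)$ by Algorithm~\ref{alg:query}. The trial \emph{accepts} if $r\ne\Fail$ and $d_{\rt}(r,0)\le1$. We write $r_v$ for the result of $\Locate(v)$. In both algorithms, an empty concatenation is read as the point $0\in\Real^1$. All lengths and coordinates are rationals with $O(\log n)$ bits.

\begin{algorithm}[ht]
\caption{Preprocessing $Y$}\label{alg:pre}
\begin{algorithmic}[1]
\State Sample the tolerances of Definition~\ref{def:tree}
\For{each active node $v$, children before parents}
  \If{$v$ is a leaf} let $p_{v,s}=2R\cdot Y_{v,s}\in\Real^1$ for all $s\in S$
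  \Else{} let $p_{v,s}=(f_w(s))_{w\text{ active child of }v}$ for all $s\in S$
  \EndIf
  \State Build $H_v$ and $\Find_v$ from the points $p_{v,s}$ by Lemma~\ref{lem:find}
  \State Let $G_v$ consist of the edges of $H_v$, with length $1$, and all edges $\{s,s+1\}\subseteq S$, with length $1/t_v$
  \State Build $f_v$ from the shortest-path metric $d_v$ of $G_v$ by Lemma~\ref{lem:embed}
\EndFor
\State Store $d_{\rt}(s,0)$ for all $s\in S$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\Locate(v)$, for an active node $v$}\label{alg:query}
\begin{algorithmic}[1]
\If{$v$ is a leaf} \Return $\Find_v(2R\cdot X_v)$
\EndIf
\State Compute $r_w=\Locate(w)$ for all active children $w$ of $v$
\If{some $r_w$ is \Fail} \Return \Fail
\EndIf
\State \Return $\Find_v\bigl((f_w(r_w))_{w\text{ active child of }v}\bigr)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Soundness]\label{lem:sound}
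If $\ED(X,Y)\ge K$, then a trial rejects with high probability.
\end{lemma}
\begin{proof}
With high probability, all maps $f_v$ satisfy Lemma~\ref{lem:embed}, and Lemma~\ref{lem:tol}(ii) holds for all pairs among the $2k+2$ strings $X$ and $Y_{\rt,s}$, $s\in S$. Assume this. We show by induction on $j$ that every active node $v$ of height $j$ satisfies
\begin{align}
\ED(Y_{v,s},Y_{v,s'})&\le2\alpha^jt_v\cdot d_v(s,s')&&\text{for all }s,s'\in S,\label{eq:yy}\\
\ED(X_v,Y_{v,r_v})&\le2\alpha^jt_v&&\text{if }r_v\ne\Fail.\label{eq:xy}
\end{align}
By the triangle inequality, it suffices to check \eqref{eq:yy} for each edge of $G_v$, with its length in place of $d_v(s,s')$. For the edges of length $1/t_v$ this follows from $\ED(Y_{v,s},Y_{v,s+1})\le2$. Only the edges of $H_v$ remain.

At a leaf, distinct letters give points at distance at least $2R$. By Lemma~\ref{lem:find}(i), the edit distance is therefore zero along every edge of $H_v$, and also in \eqref{eq:xy}.

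Now let $j\ge1$ and $a=2\alpha^{j-1}$. Let $\{s,s'\}$ be an edge of $H_v$, and let $w$ be an active child of $v$. Lemma~\ref{lem:find}(i) gives $\|f_w(s)-f_w(s')\|\le R$, so $d_w(s,s')\le\lambda R$. By induction,
\[
\ED(Y_{w,s},Y_{w,s'})\le a\lambda R\,t_w .
\]
If $r_v\ne\Fail$, then $r_w\ne\Fail$, and in the same way $d_w(r_w,r_v)\le\lambda R$. By induction,
\[
\ED(X_w,Y_{w,r_v})\le\ED(X_w,Y_{w,r_w})+\ED(Y_{w,r_w},Y_{w,r_v})\le 2a\lambda R\,t_w .
\]
Both resulting bounds also hold for inactive children $w$, where the distances are at most $|I_w|\le t_w$. By Lemma~\ref{lem:tol}(ii), both $\ED(Y_{v,s},Y_{v,s'})$ and $\ED(X_v,Y_{v,r_v})$ are at most $2a\lambda^2R\,t_v=2\alpha^jt_v$. This completes the induction.

If the trial accepts with $r=r_{\rt}$, then \eqref{eq:yy} and \eqref{eq:xy} give
\[
\ED(X,Y)\le\ED(X,Y_{\rt,r})+\ED(Y_{\rt,r},Y_{\rt,0})\le4\alpha^ht<K.\qedhere
\]
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
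Let $\ED(X,Y)\le k$. Then a trial accepts with probability at least $0.9$. Moreover, for all but at most $(h+1)k$ nodes $v$, there is a shift $s\in S$ with $X_v=Y_{v,s}$.
\end{lemma}
\begin{proof}
An optimal alignment splits $Y$ at positions $0=A(0)\le\dots\le A(n)=n$ so that the costs $c_i=\ED\bigl(X[i],\,Y[A(i)]\cdots Y[A(i+1)-1]\bigr)$ sum to $\ED(X,Y)$. Define
\[
s_v=A(\min I_v)-\min I_v,\qquad k_v=\sum_{i\in I_v}c_i .
\]
Comparing lengths gives $|A(i+1)-A(i)-1|\le c_i$. Hence $s_{\rt}=0$, every $s_v$ lies in $S$, and $|s_w-s_v|\le k_v$ for every child $w$ of $v$. If $k_v=0$, then $X_v=Y_{v,s_v}$. On each of the $h+1$ levels the integers $k_v$ sum to at most $k$, which proves the second claim.

By Lemma~\ref{lem:tol}(i) and a union bound, the event
\begin{equation}\label{eq:good}
t_w\ge k_v\quad\text{for every internal node $v$ and every child $w$ of $v$}
\end{equation}
fails with probability at most $\sum_{v\text{ internal}}Bk_v/(20hBk)\le1/20$. Fix tolerances satisfying \eqref{eq:good}. We show from the leaves upwards that, with high probability, every active node $v$ has
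\begin{equation}\label{eq:inv}
r_v\ne\Fail\quad\text{and}\quad d_v(r_v,s_v)\le1 .
\end{equation}
At the root, this says that the trial accepts.

Assume \eqref{eq:inv} for the active children of $v$, and let $x$ be the point passed to $\Find_v$. We claim that $\|x-p_{v,s_v}\|\le2$. If $v$ is a leaf, then $k_v\le k_{\mathrm{parent}(v)}\le t_v<1$. So $k_v=0$ and $x=p_{v,s_v}$. Otherwise, every active child $w$ satisfies
\[
\|f_w(r_w)-f_w(s_v)\|\le d_w(r_w,s_w)+d_w(s_w,s_v)\le1+\frac{|s_w-s_v|}{t_w}\le1+\frac{k_v}{t_w}\le2,
\]
which proves the claim. The query $x$ and the points $p_{v,s}$ depend only on the strings, the tolerances and the random choices made strictly below $v$. They are thus independent of the choices used to build $H_v$ and $\Find_v$. By Lemma~\ref{lem:find}(ii), with high probability $r_v$ equals $s_v$ or is adjacent to it in $H_v$, and \eqref{eq:inv} follows. A union bound over the $O(n)$ nodes finishes the proof.
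\end{proof}

\begin{lemma}[Running Time]\label{lem:time}
With probability at least $0.9$, there are at most $n/(Bk)$ active nodes. In that case a trial has preprocessing time $\Ot(n)$ and query time $\Ot(n/k)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tol}(i), the expected number of active nodes is at most
\[
\sum_v\frac{|I_v|}{20hBk}=\frac{(h+1)n}{20hBk}\le\frac n{10Bk}.
\]
Markov's inequality gives the first claim. Sampling the tolerances takes time $\Ot(n)$. All points have dimension $\Ot(B)$, so each active node costs $\Ot(kB)$ in Algorithm~\ref{alg:pre} and $\Ot(B)$ in Algorithm~\ref{alg:query}.
\end{proof}

\subsection{Proof of the Main Theorems}
\begin{proof}[Proof of Theorem~\ref{thm:one}]
Sample the tolerances of $\lambda$ independent trials, and discard the trials with more than $n/(Bk)$ active nodes. Run the others, and accept if any of them accepts. The time bounds follow from Lemma~\ref{lem:time}. If $\ED(X,Y)\ge K$, then we reject with high probability by Lemma~\ref{lem:sound}. If $\ED(X,Y)\le k$, then each trial is kept and accepts with probability at least $0.8$, by Lemmas~\ref{lem:complete} and~\ref{lem:time}. So we accept with high probability.
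\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We memoize the same algorithm, using Karp--Rabin fingerprints~\cite{KR87} with a shared seed. After $\Ot(n)$ preprocessing of a string of length $O(n)$, the fingerprint of any substring is available in time $\Ot(1)$. Equal strings have equal fingerprints, and two fixed distinct strings of the same length have distinct fingerprints with high probability. We prepare fingerprints for $X$, and for $Y$ extended by $k$ zeros on each side. This is the only preprocessing of $X$.

Once Algorithm~\ref{alg:pre} has run, $\Locate(v)$ is a deterministic function of $X_v$. While preprocessing $Y$, we run $\Locate(\rt)$ with $Y_{\rt,s}$ in place of $X$, for each kept trial and each $s\in S$. At every active node $v$ we store the result in a dictionary, under the fingerprint of $Y_{v,s}$. This takes time $|S|\cdot\Ot(n/k)=\Ot(n)$.

At query time, $\Locate(v)$ first looks up the fingerprint of $X_v$ in the dictionary of $v$. On a hit it returns the stored result, and on a miss it proceeds as before. With high probability no fingerprints collide, and then no result changes. We stop a trial and let it reject once it has more than $(h+1)k$ misses. By Lemma~\ref{lem:complete}, this never happens if $\ED(X,Y)\le k$, so correctness is preserved. A miss costs time $\Ot(B)$, including the lookups at its children. The query time is therefore $\Ot(Bk)$, and it is still $\Ot(n/k)$.
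\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lem:tol} and~\ref{lem:embed}}\label{app}
Both arguments are standard. We include them to keep the paper self-contained.

\begin{proof}[Proof of Lemma~\ref{lem:tol}]
(i) We have $\mathbb E(1/u_w)=\sum_{j=1}^B1/j\le\lambda$. By independence, $\mathbb E(1/t_v)\le\lambda^h/t=1/(20hBk)$. Now apply Markov's inequality to $1/t_v$.

(ii) Fix $v$. For its children $w$, let $\delta_w=\ED(U_w,V_w)$, and let $\delta=\sum_w\delta_w\ge\ED(U_v,V_v)$. If the inequality fails at $v$, then $\delta>0$ and $u_w>\lambda\delta_w/\delta$ for every child $w$. For all $z\ge0$ we have
\[
\Pr(u_w>z)\le\max(0,\,1-z+1/B)\le e^{1/B-z}.
\]
So the failure probability is at most $\prod_we^{1/B-\lambda\delta_w/\delta}=e^{1-\lambda}$. Take a union bound over $v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Let $L=\lceil\log|S|\rceil$. For each $j=1,\dots,L+1$, sample $\lambda$ sets $M\subseteq S$, including each element independently with probability $2^{-j}$. Each set contributes the coordinate $s\mapsto d(s,M)$, or the zero coordinate if $M$ is empty. One run of Dijkstra's algorithm computes a coordinate. The upper bound is the triangle inequality.

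For the lower bound, fix $s\ne s'$ and let $\Delta=d(s,s')/\lambda$. For $0\le i\le L$, let $Z_i$ be the closed ball of radius $i\Delta$, centered at $s$ for even $i$ and at $s'$ for odd $i$. Consecutive balls are disjoint, because $2L<\lambda$. Since $|Z_0|=1$ and $|Z_L|\le2^L$, some $i<L$ has $|Z_{i+1}|\le2|Z_i|$. One of our sampling rates $q=2^{-j}$ satisfies $1/4<q|Z_i|\le1/2$. A set $M$ sampled at this rate meets $Z_i$ and avoids $Z_{i+1}$ with probability at least
\[
\bigl(1-e^{-q|Z_i|}\bigr)(1-q)^{2|Z_i|}\ge\bigl(1-e^{-1/4}\bigr)/4,
\]
where we used $1-q\ge4^{-q}$ for $q\le1/2$. In this event one of $d(s,M)$ and $d(s',M)$ is at most $i\Delta$, and the other exceeds $(i+1)\Delta$. Hence $\|f(s)-f(s')\|\ge\Delta$, except with probability $e^{-\Omega(\lambda)}$. Take a union bound over all pairs.
\end{proof}

\end{document}
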